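\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Iq}{I^q_{\eta}}

\title{A short proof that the quenched rate function of Sinai's walk
has infinite curvature at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Iq$ be the quenched large deviation rate function of a recurrent
random walk in a nondegenerate, uniformly elliptic, i.i.d.\ environment
on $\Z$. Greven and den Hollander conjectured, and Devulder proved, that
$(\Iq)''(\theta)\to+\infty$ as $\theta\to0^+$. We derive this theorem
directly from the one-step equations for the Laplace transforms of
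hitting times. The proof needs no valleys, no Brownian approximation and
no exit time estimates. It also gives the lower bound
$(\Iq)''(\theta)\geq \mathrm{const}/(\theta\log^2\theta)$ near $0$.
\end{abstract}

\bigskip
\noindent\textbf{AMS Classification:} 60K37, 60F10.


\section{Introduction}

\subsection{Presentation of the model}

Let $\omega=(\omega_i)_{i\in\Z}$ be an i.i.d.\ sequence with values in
$(0,1)$ and joint law $\eta$. Under the quenched law $P_\omega^x$, the
Markov chain $(S_n)_{n\geq0}$ starts from $x$, and jumps from $i$ to $i+1$
with probability $\omega_i$ and to $i-1$ with probability $1-\omega_i$.
We write $E^x_\omega$ for the corresponding expectation and drop $x$ when
$x=0$. Averaging $P_\omega$ over $\eta$ gives the annealed law
$\mathbb{P}$, with expectation $\E$.

Put $\rho_i:=(1-\omega_i)/\omega_i$. Our standing hypotheses are uniform
ellipticity, Solomon's recurrence condition \cite{Sol}, and
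nondegeneracy:
\begin{gather}
\eta(\varepsilon_0\leq\omega_0\leq1-\varepsilon_0)=1
   \quad\text{for some }\varepsilon_0>0,\label{ell}\\
\E(\log\rho_0)=0,\label{rec}\\
\sigma^2:=\mathrm{Var}(\log\rho_0)>0.\label{var}
\end{gather}
This is the setting of Sinai \cite{Sin}, in which $S_n$ is of order
$\log^2 n$. Greven and den Hollander \cite{GdH} showed that, for
$\eta$-almost every $\omega$, the laws of $S_n/n$ under $P_\omega$ obey a
large deviation principle with speed $n$. The rate function, denoted by
$\Iq$, is convex and does not depend on $\omega$.

\subsection{Results}

The limit \eqref{main} below is Open problem 2 of \cite{GdH}. It was
established by Devulder (\cite{Dev}, Theorem 1.1). We give a short proof
under the same hypotheses, which also yields a rate. Throughout the paper,
\[
c:=\frac{\varepsilon_0^2\sigma^2}{16e}.
\]

\begin{theo}\label{th}
Assume \eqref{ell}, \eqref{rec} and \eqref{var}. Then
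\begin{equation}\label{main}
\lim_{\theta\to0^+}(\Iq)''(\theta)=+\infty .
\end{equation}
More precisely, $(\Iq)''(\theta)\geq c^2/(8\theta\log^2\theta)$ for all
sufficiently small $\theta>0$.
\end{theo}

The only result that we quote in the proof is the standard formula for
$\Iq$. For $a\in\Z$ and $r\in\R$, let
\[
\tau_a:=\inf\{n>0:\ S_n=a\},\qquad
\Lambda(r):=-\E\left[\log E_\omega\left(e^{-r\tau_1}
   \mathbf{1}_{\{\tau_1<\infty\}}\right)\right].
\]
The function $\Lambda:\R\to[-\infty,\infty)$ is concave, by H\"older's
inequality.

\begin{fact}[\cite{GdH}, \cite{CGZ}; see also \cite{Yil}, Section 1.3]
\label{legendre}
Under \eqref{ell} and \eqref{rec},
\[
\Iq(\theta)=\sup_{r\in\R}\,\{\theta\Lambda(r)-r\},\qquad 0<\theta<1.
\]
\end{fact}

Theorem \ref{th} will follow by calculus from two inequalities.

\begin{prop}\label{prop}
The function $\Lambda$ is of class $C^2$ on $(0,\infty)$, and
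\begin{align}
0<-r\Lambda''(r)&\leq 2\Lambda'(r) &&\text{for } r>0,\label{upper}\\
\Lambda'(r)&\geq\frac{c^2}{r\log^2r} &&\text{for } 0<r\leq 1/e.
\label{lower}
\end{align}
\end{prop}

The proof in \cite{Dev}, which is the only earlier one that we know, also
starts from the duality between $\Iq$ and $\Lambda$ (see \cite{dH},
p.~80). It then constructs environments with a valley of prescribed shape
and bounds their probability by the Koml\'os--Major--Tusn\'ady theorem. A
series of quenched estimates controls the descent of the walk into the
valley, its stay there and its exit.

We replace all of this by two short computations. The first expresses
$\Lambda'$ through two independent random variables, one for each side of
the edge $\{0,1\}$. The second treats each side by comparing a fractional
moment at two neighbouring sites. Hypotheses \eqref{rec} and \eqref{var}
enter these computations only through a second order Taylor bound on
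$\E(\rho_0^{\pm\alpha})$.

The tools are classical. The one-step equations are the continued fraction
recursions used in \cite{GdH} and \cite{CGZ}, and the idea of exploiting
the stationarity of such recursions goes back to Dyson \cite{Dys}.
Fractional moments of $\rho_0$ are familiar from the transient case
\cite{KKS}. Lemma \ref{identity} is a form of the Thouless formula
\cite{Tho}, which identifies the derivative of a Lyapunov exponent with an
averaged Green function; see \cite{GTT}, Appendix B, for Sinai's
diffusion. We prove it in the manner of the theory of ergodic
Schr\"odinger operators \cite{JM}, \cite{Sim}. Seen this way,
\eqref{lower} is a weak form of the estimate
$\mathbb{P}(S_{2n}=0)\sim\sigma^2/\log^2n$, obtained in \cite{Dev2} by a
fine analysis of valleys and not used here. Our contribution is the
observation that independence and one moment inequality suffice
for~\eqref{lower}.

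Sections \ref{secformula} and \ref{seconeside} contain the two
computations, and Section \ref{secproofs} deduces Proposition \ref{prop}
and Theorem \ref{th}. Section \ref{secremarks}, which is not needed for
these proofs, comments on the other results of \cite{Dev}.


\section{A formula for $\Lambda'$}\label{secformula}

This section relates $\Lambda'$ to the duration of a round trip across one
edge.

\subsection{Some notation}

For $r>0$ and $i\in\Z$, with the convention $e^{-\infty}=0$, set
\[
f_i:=E^i_\omega\left(e^{-r\tau_{i+1}}\right),\qquad
g_i:=E^i_\omega\left(e^{-r\tau_{i-1}}\right),\qquad
h_i:=f_i\,g_{i+1},\qquad m_i:=-\frac{f_i'}{f_i},
\]
where primes denote derivatives in $r$. These sequences are jointly
stationary in $i$. The variable $f_i$ depends only on
$(\omega_j)_{j\leq i}$, and $g_i$ only on $(\omega_j)_{j\geq i}$. Almost
surely,
\begin{equation}\label{bounds}
\varepsilon_0e^{-r}\leq f_i,\,g_i\leq e^{-r},\qquad
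|f_i'|,\,|g_i'|\leq\sup_{x\geq0}xe^{-rx}\leq 1/r .
\end{equation}
These deterministic bounds make all the expectations below finite, and
justify differentiating under $\E$. In particular,
$\Lambda=-\E(\log f_0)$ and $\Lambda'=\E(m_0)$.

Start the walk at $1$ and condition on its first step. The strong Markov
property gives $f_1=e^{-r}[\omega_1+(1-\omega_1)f_0f_1]$ and
$g_1=e^{-r}[1-\omega_1+\omega_1g_2g_1]$, that is,
\begin{align}
e^r&=\frac{\omega_1}{f_1}+(1-\omega_1)f_0,\label{stepf}\\
e^r&=\frac{1-\omega_1}{g_1}+\omega_1g_2.\label{stepg}
\end{align}

\subsection{Using stationarity}

\begin{lemma}\label{identity}
For every $r>0$,
\[
\Lambda'(r)=\E\left(\frac{1+h_0}{1-h_0}\right).
\]
\end{lemma}

\begin{proof}
The right-hand side of \eqref{stepf} equals its own derivative, because
$e^r$ does. This reads
\[
\frac{\omega_1}{f_1}\,(m_1-1)=(1-\omega_1)f_0\,(m_0+1).
\]
The equality of the right-hand sides of \eqref{stepf} and \eqref{stepg}
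reads
\[
\frac{\omega_1}{f_1}\,(1-h_1)=\frac{1-\omega_1}{g_1}\,(1-h_0).
\]
Dividing the first relation by the second, we get
\[
\frac{m_1-1}{1-h_1}=\frac{h_0(m_0+1)}{1-h_0}
=\frac{m_0-1}{1-h_0}+\frac{1+h_0}{1-h_0}-m_0 .
\]
Take expectations. The two terms $(m_i-1)/(1-h_i)$ cancel by stationarity,
and $\E(m_0)=\Lambda'(r)$.
\end{proof}


\section{An estimate for each side of the edge}\label{seconeside}

We now study the two factors of $h_0=f_0g_1$ separately. Fix
$0<r\leq1/e$ and let
\[
X_i:=\frac1{1-f_i},\qquad Y_i:=\frac1{1-g_i}.
\]
Since $1-e^{-r}\geq r/2$, it follows from \eqref{bounds} that
\begin{equation}\label{XY}
1\leq X_i,\,Y_i\leq 2/r .
\end{equation}
On average, the upper bound is attained up to a logarithmic factor.

\begin{lemma}\label{oneside}
Both $\E(X_0)$ and $\E(Y_1)$ are at least $\dfrac{2c}{r\log(1/r)}$.
\end{lemma}

\begin{proof}
By \eqref{stepf}, \eqref{ell} and the inequality $e^r-1\leq2r$,
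\[
\frac1{X_1}\leq\frac1{f_1}-1
=\rho_1\left(1-f_0+\frac{e^r-1}{1-\omega_1}\right)
\leq\frac{\rho_1}{X_0}\left(1+\frac{2r}{\varepsilon_0}X_0\right).
\]
Let $\alpha:=1/\log(1/r)\in(0,1]$. Then $X_1^\alpha\leq2e$ by \eqref{XY},
and $(1+x)^\alpha\leq1+\alpha x$ for $x\geq0$. Hence
\[
\rho_1^{-\alpha}X_0^\alpha
\leq X_1^\alpha\left(1+\frac{2r}{\varepsilon_0}X_0\right)^{\alpha}
\leq X_1^\alpha+\frac{4e\alpha r}{\varepsilon_0}X_0 .
\]
As $\rho_1$ is independent of $X_0$, and $X_1$ has the same law as $X_0$,
taking expectations gives
\begin{equation}\label{moment}
\left[\E(\rho_1^{-\alpha})-1\right]\E(X_0^\alpha)
\leq\frac{4e\alpha r}{\varepsilon_0}\,\E(X_0).
\end{equation}
By Taylor's formula, $e^x\geq1+x+\varepsilon_0x^2/2$ whenever
$|x|\leq\log(1/\varepsilon_0)$. This applies to $x=-\alpha\log\rho_1$, so
\eqref{rec} and \eqref{var} yield
\[
\E(\rho_1^{-\alpha})-1\geq\varepsilon_0\sigma^2\alpha^2/2 .
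\]
Inserting this and $X_0^\alpha\geq1$ in \eqref{moment}, we obtain
$\E(X_0)\geq\varepsilon_0^2\sigma^2\alpha/(8er)=2c\alpha/r$, as claimed.

Finally, $Y_1$ is the variable $X_0$ of the reflected environment
$(1-\omega_{1-i})_{i\in\Z}$, which satisfies \eqref{ell}--\eqref{var} with
the same $\varepsilon_0$ and $\sigma$.
\end{proof}


\section{Proofs of Theorem \ref{th} and Proposition \ref{prop}}
\label{secproofs}

It remains to combine the two lemmas.

\subsection{Proof of Proposition \ref{prop}}

By the strong Markov property, $h_0=E_\omega(e^{-rT})$, where $T$ is the
time of the first visit to $0$ after $\tau_1$. Since
$xe^{-x}\leq1-e^{-x}$, we have $0<-rh_0'\leq1-h_0$. Lemma \ref{identity}
and \eqref{bounds} now show that $\Lambda$ is $C^2$ on $(0,\infty)$, with
\[
0<-r\Lambda''(r)=\E\left(\frac{-2rh_0'}{(1-h_0)^2}\right)
\leq\E\left(\frac2{1-h_0}\right)\leq2\Lambda'(r).
\]
This is \eqref{upper}. Next, for $0<r\leq1/e$, \eqref{XY} gives
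\[
1-h_0\leq(1-f_0)+(1-g_1)=\frac{X_0+Y_1}{X_0Y_1}\leq\frac4{rX_0Y_1}.
\]
The variables $X_0$ and $Y_1$ depend on disjoint parts of the environment,
so they are independent. By Lemmas \ref{identity} and \ref{oneside},
\[
\Lambda'(r)\geq\E\left(\frac1{1-h_0}\right)
\geq\frac r4\,\E(X_0)\,\E(Y_1)\geq\frac{c^2}{r\log^2r},
\]
which is \eqref{lower}.\qed

\subsection{Proof of Theorem \ref{th}}

On $(0,\infty)$ we have $\Lambda'>1$ by Lemma \ref{identity}, while
$\Lambda''<0$ and $\Lambda'(0^+)=+\infty$ by Proposition \ref{prop}. Thus
$r\mapsto\theta:=1/\Lambda'(r)$ is an increasing $C^1$ diffeomorphism from
$(0,\infty)$ onto an interval $(0,\theta_*)\subset(0,1)$, with
$dr/d\theta=-\Lambda'(r)^2/\Lambda''(r)$.

The concave function $s\mapsto\theta\Lambda(s)-s$ has a critical point,
hence a global maximum, at $s=r$. By Fact \ref{legendre},
$\Iq(\theta)=\theta\Lambda(r)-r$. Differentiating in $\theta$ gives first
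$(\Iq)'(\theta)=\Lambda(r)$ and then, using \eqref{upper} and
\eqref{lower},
\begin{equation}\label{final}
(\Iq)''(\theta)=\frac{\Lambda'(r)^3}{-\Lambda''(r)}
\geq\frac r2\,\Lambda'(r)^2\geq\frac{c^4}{2r\log^4r},
\qquad 0<r\leq 1/e.
\end{equation}
Since $r\to0^+$ as $\theta\to0^+$, this proves \eqref{main}.

For the rate, note that \eqref{lower} gives $\theta\leq\sqrt r$ for small
$r$, so that $\log^2r\leq4\log^2\theta$. The first inequality in
\eqref{final}, together with \eqref{lower}, then yields
\[
(\Iq)''(\theta)\geq\frac{r\Lambda'(r)}{2\theta}
\geq\frac{c^2}{2\theta\log^2r}\geq\frac{c^2}{8\theta\log^2\theta}.
\]
The proof of Theorem \ref{th} is complete.\qed


\section{Remarks}\label{secremarks}

\subsection{Moments of the hitting time}

The key estimate of \cite{Dev} (Proposition 1.2 there) is that
$\E(\tau_1^ae^{-r\tau_1})=r^{-a+o(1)}$ as $r\to0^+$, for every $a>0$. It
can be recovered from \eqref{lower}. Let
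$M(a):=\E[(r\tau_1)^ae^{-r\tau_1}]$, which is at most
$\sup_{x\geq0}x^ae^{-x}$. For $0<r\leq 1/e$,
\[
M(1)=r\,\E(f_0m_0)\geq\varepsilon_0e^{-r}\,r\Lambda'(r)
\geq\frac{\varepsilon_0c^2}{e\log^2r}.
\]
H\"older's inequality gives $M(a)\geq M(1)^a$ if $a\geq1$, and
$M(a)\geq M(1)^2/M(2-a)$ if $0<a<1$. In both cases $M(a)=r^{o(1)}$.

\subsection{Comparison between rate functions}

The second theorem of \cite{Dev} concerns a different model, the diffusion
in a Brownian potential with drift $-\kappa/2$, where $\kappa>1$. Its
speed is $v=(\kappa-1)/4$. By Taleb \cite{Tal}, in the form recalled in
\cite{Dev}, Section 5, its quenched rate function at $x>0$ is
\[
J_\kappa(x)=\sup_{\lambda\geq0}\{x\Gamma(\lambda)-\lambda\},\qquad
\Gamma(\lambda)=\frac y4\,\frac{K_{\kappa-1}(y)}{K_\kappa(y)},\quad
y=4\sqrt{2\lambda},
\]
where $K_\nu(y)=\frac12\int_\R e^{\nu t-y\cosh t}\,dt$ and $\Gamma(0)=0$.
The theorem says that $J_\kappa(x)<(x-v)^2/2$ for $x>v$.

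This also has a short proof, by the method of Laforgia and Natalini
\cite{LN} for ratios of Bessel functions. The Cauchy--Schwarz inequality
gives $K_{\kappa-1}^2<K_{\kappa-2}K_\kappa$. By the recurrence
$K_{\kappa-2}=K_\kappa-2(\kappa-1)K_{\kappa-1}/y$, this means that
$\Gamma^2+2v\Gamma<2\lambda$ for $\lambda>0$. Therefore
\[
x\Gamma(\lambda)-\lambda<(x-v)\Gamma(\lambda)-\tfrac12\Gamma(\lambda)^2
\leq\tfrac12(x-v)^2,\qquad\lambda>0 .
\]
Since $0\leq\Gamma(\lambda)\leq\sqrt{2\lambda}$, the left-hand side is
continuous on $[0,\infty)$, vanishes at $0$ and tends to $-\infty$ at
infinity. Its supremum is thus attained, and is strictly less than
$(x-v)^2/2$ when $x>v$.


\end{document}
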